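# Bosons, quasistatic gauge fields, and the collapse of the Drude peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice bosons in an annealed quasistatic gauge field have been proposed as a model for the normal state of the cuprates, with a transport rate $\hbar/\tau_{\rm tr}\simeq 2k_BT$ inferred from simulations. We treat this model analytically for hard-core bosons at half filling, in the thermodynamic limit. We prove that at low temperature a fixed fraction of the optical sum rule lies at frequencies below $t\exp[-c(t/T)^{1/7}]$, where $t$ is the hopping energy. The bound holds however strongly the flux fluctuates. The resistivity measured at this resolution therefore vanishes faster than any power of $T$, even though the superfluid density is zero. The mechanism is that the bosons screen the internal flux over very long distances.

---

We consider repulsive bosons on a square lattice threaded by a random magnetic flux. The flux is static but annealed, so each configuration is weighted by the boson partition function. Kim, Lee and Lee [1,2] argued that such a flux destroys superfluidity, and their simulations gave a single Drude peak of width about $2k_BT$. They noticed a departure from this law at their lowest temperatures and left the limit $T\to0$ open.

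We show that the law fails in this limit for hard-core bosons at half filling. The conductivity develops a peak of finite weight which is narrower than any power of the temperature. This happens even for infinitely strong flux fluctuations, where every world line must be retraced. The argument uses no perturbation theory and no analytic continuation.

## I. MOTIVATION

In the gauge theory of the $t$-$J$ model, charge is carried by bosons which scatter from a slow internal magnetic field [3]. The resistivity is linear in $T$ when the bosons are nondegenerate. The claim of Refs. [1,2] is that this persists in the degenerate regime. Their transport data come from lattices of up to $6\times6$ sites at $T\gtrsim0.1t$.

There is an older reason for doubt. A gauge field gives vortices a finite energy, which removes the Kosterlitz–Thouless transition but may leave the vortices very dilute [4]. Hydrodynamic arguments then suggest a Drude width set by the vortex density [5]. These arguments assume a locally ordered condensate. Whether one survives strong flux fluctuations is the point at issue.

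Other results do not decide the matter. A linear resistivity has been calculated for hard-core bosons without a gauge field, above their superfluid transition [6]. A general bound on spectral moments of the conductivity reaches the scale $k_BT/\hbar$ [7]. Rigorous work on the lattice Higgs mechanism [8], and on order along the Nishimori line [9], concerns static correlations of classical fields. We know of no controlled result on the low-temperature conductivity of the quantum model.

Section II defines the model and states the result. Section III develops an infrared bound for nonlinear link observables. In Sec. IV we apply it to a superfluid velocity and show that the flux is screened. Section V converts screening into spectral weight, and Sec. VI reconciles this with the absence of superfluidity.

## II. A BOSON GAUGE MODEL

### A. Model and result

We take hard-core bosons on an $L\times L$ torus, with $L$ a power of two, and set $\hbar=k_B=e=1$. The Hamiltonian is

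$$H[a]=-t\sum_{\langle ij\rangle}\left(e^{ia_{ij}}b_i^\dagger b_j+{\rm h.c.}\right).\tag{1}$$

The chemical potential is zero, so the mean density is $1/2$. Let $\Phi_r\in(-\pi,\pi]$ be the flux through plaquette $r$. The bare distribution of the gauge field is

$$dP_0\propto\prod_rV(\Phi_r)\prod_e da_e,\qquad V(\Phi)=\sum_{n\in\mathbb Z}e^{-vn^2/2+in\Phi}.\tag{2}$$

This is the Gaussian of Ref. [1], made periodic, with $v=4\pi^2\langle\Phi^2\rangle/\Phi_0^2$ in the notation used there. We integrate over the Aharonov–Bohm fluxes through the torus, an option described in Ref. [1], and allow any integer total flux. The value $v=\infty$ is permitted.

Write $Z[a]={\rm Tr}\,e^{-\beta H[a]}$ and $Z=\int dP_0\,Z[a]$. The thermal average at fixed $a$ is $\langle\cdots\rangle_a$. Its further average with weight $dP_0\,Z[a]/Z$ is $\langle\cdots\rangle$. The Kubo product is

$$(A,B)=\int_0^\beta d\tau\,\langle e^{\tau H}A^\dagger e^{-\tau H}B\rangle .$$

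Let $j_e=-\partial H/\partial a_e$ and $J_u=\sum_eu_ej_e$, and let $J$ be the total horizontal current. The conductivity is the even, nonnegative measure defined by

$$\frac1{L^2}(J,J(s))=\int\frac{d\omega}{\pi}\,\sigma(\omega)e^{i\omega s},\tag{3}$$

where $s$ is real time. Equivalently,

$$\frac1{L^2}\langle J(\tau)J(0)\rangle=\int\frac{d\omega}\pi\,\frac{\omega e^{-\omega\tau}\sigma(\omega)}{1-e^{-\beta\omega}},$$

which is the relation inverted numerically in Ref. [1].

**Theorem.** *There are numerical constants $c,\theta_0>0$ such that, for $0<T<\theta_0t$, for every $v$ with $(T/t)^2\le v\le\infty$, and for all $L\ge L_0(T/t)$,*

$$\int_{|\omega|\le\Omega}\sigma(\omega)\,d\omega\ \ge\ ct,\qquad \Omega=t\exp\left[-c\,(t/T)^{1/7}\right].\tag{4}$$

The range of $v$ includes both a fixed flux variance and the thermal variance $v\propto T$.

From now on we choose units with $t=2$ and take $\beta$ large. Constants $c,C>0$ may change from line to line and are independent of $\beta$, $v$, $a$ and $L$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the sum of norms over sites.

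Let $S_i=(S_i^1,S_i^2)$ be the two in-plane Pauli matrices and $R_{ij}$ the rotation by $a_{ij}$. Then

$$H=-\sum_{\langle ij\rangle}S_i\cdot R_{ij}S_j=\tfrac12\sum_e|D_eS|^2+{\rm const},\qquad D_eS=S_i-R_{ij}S_j.\tag{5}$$

We denote the ground-state energy of $H[0]$ by $E_0$.

### B. Consequences of positive world-line weights

The world-line expansion shows that $Z[a]$ has nonnegative Fourier coefficients in $a$. So does $P_0$. It follows that

$$Z[a]\le Z[0],\qquad Z\ge(C\beta)^{-2L^2}Z[0].\tag{6}$$

For the second bound, use $Z[a]\ge e^{-CL^2}Z[0]\prod_e(1-\beta|a_e|)_+$. The product also has nonnegative Fourier coefficients, so its $P_0$-average is at least its Haar average, $(2\pi\beta)^{-2L^2}$.

For the same reason, $\int dP_0\,Z[a+su]$ is largest at $s=0$. The shift may be placed either in $H$ or in $V$. Comparing the two second derivatives gives

$$0\le\beta\left[\kappa|u|^2-(J_u,J_u)\right]=-\langle\Xi_u^2\rangle-|\nabla\times u|^2\langle(\ln V)''\rangle.\tag{7}$$

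Here $\kappa=-\langle H\rangle/2L^2\le2$ and $\Xi_u=\sum_r(\nabla\times u)_r(\ln V)'(\Phi_r)$. Since $V$ is a sum of Gaussians of variance $v$, we have $(\ln V)''\ge-1/v$. Hence

$$0\le\kappa|u|^2-(J_u,J_u)\le\frac Tv|\nabla\times u|^2,\qquad\langle\Xi_u^2\rangle\le\frac{|\nabla\times u|^2}{v}.\tag{8}$$

A uniform $u$ gives the sum rule $\int\sigma\,d\omega=\pi\kappa$.

## III. PATH INTEGRAL REPRESENTATION

### A. Time-averaged fields

We divide $[0,\beta]$ into $\beta/w$ windows of length $w$, and introduce a box size $\ell$, which is a power of two. Both $w$ and $\ell$ are within a factor of two of $\beta^{3/10}$. We also put $\lambda_*=\beta^{1/7}$. Then

$$\lambda_*^2\ll w,\qquad \ell^2w\ln\beta\ll\beta.\tag{9}$$

The average $m_{i,n}\in\mathbb R^2$ of $S_i$ over window $n$ is defined through its generating function,

$$\langle e^{q\cdot m}\rangle_a=\frac1{Z[a]}{\rm Tr}\prod_n\exp\Big(-wH+\sum_iq_{i,n}\cdot S_i\Big).\tag{10}$$

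For any piecewise continuous matrix $K(\tau)$ with Hermitian part ${\rm Re}\,K$, the Trotter formula and Hölder's inequality give

$$\Big|{\rm Tr}\,\mathcal Te^{-\int_0^\beta K\,d\tau}\Big|\le\exp\Big[\frac1\beta\int_0^\beta d\tau\,\ln{\rm Tr}\,e^{-\beta\,{\rm Re}K(\tau)}\Big].\tag{11}$$

In particular, (10) is entire and bounded by $e^{|{\rm Re}\,q|_1}$. By the Paley–Wiener–Schwartz theorem it defines a real distribution of compact support. Thus every smooth function of $m$ has a well-defined average.

This distribution need not be positive, because $S^1$ and $S^2$ do not commute, and we never assume that it is. On functions of $a$ alone, $\langle\cdots\rangle$ is an ordinary probability average.

### B. Reflection positivity

We use the method of Refs. [10–12], with the gauge field treated as in Ref. [13]. Choose a basis in which $S^1$ and $S^2$ are real matrices. Cut the torus into two halves along lines which bisect links, and gauge the crossing links to zero.

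Discretize time with step $\Delta\tau$. In each slice insert eigenvalues $z_i^1=\pm1$ of $S_i^1$, and then eigenvalues $z_i^2$ of $S_i^2$. The variable $m_i$ becomes the window average of $z_i$. The weight of a history is a product of three kinds of factor:

- a real amplitude for each half;
- $V(a_e-a_{e'})$ for each plaquette on the cut, where $e'$ is the mirror image of $e$;
- for each crossing link and each window,

$$e^{\Delta\tau\sum_\tau z_i\cdot z_j}=e^{w\,m_i\cdot m_j}\;e^{\Delta\tau\sum_\tau(z_i-m_i)\cdot(z_j-m_j)}.\tag{12}$$

The kernel $V$ and both factors on the right of (12) are positive definite. The weight therefore defines a positive semidefinite form between gauge-invariant insertions in the two halves, *with or without the factors $e^{w\,m_i\cdot m_j}$*. The resulting Schwarz inequalities survive as $\Delta\tau\to0$, because the generating functions converge with a uniform exponential bound.

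We use two standard consequences.

The first is the chessboard estimate [12]. Tile the torus with $N$ equal rectangles, and make a gauge-invariant insertion in one of them. It may be a function of $m$ and $a$, or a real perturbation of $H$. Its expectation is at most the $N$th root of the expectation with its mirror images inserted in all the rectangles.

The second we call the removal argument. Suppose a quantity depends on a set of defects, and the Schwarz inequality bounds it by the geometric mean for two mirror-symmetric configurations with no defects on the cut. Take a maximizer with the fewest defects. If it had a defect, we could cut through it. Both reflected configurations would be maximizers, and one would have fewer defects. So the maximum is attained with none.

For example, let $u_e\in\mathbb R^2$ be a field on the links. By (5), it translates the Gaussian kernel on each crossing link, and the Schwarz inequality removes the translation. Maximizing over both $a$ and $u$, and then using (6), we obtain Gaussian domination for every $a$:

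$${\rm Tr}\,e^{-\beta\left(H[a]-u\cdot DS+|u|^2/2\right)}\le Z[0].\tag{13}$$

### C. Nonlinear link observables

Equation (13) controls observables linear in $S$, but a superfluid velocity is not linear. We therefore replace the translations of Ref. [10] by more general orthogonal operators.

Let $F(m,m')$ be entire, real for real arguments, odd under $m\leftrightarrow m'$, and invariant under a common rotation. Assume that $|F(\zeta,m')|e^{-w|\zeta|^2/4}$ is bounded for $\zeta\in\mathbb C^2$, locally uniformly in $m'$. Define

$$\Gamma(m,m')=\sum_{\alpha\ne0}\frac{\partial^\alpha F(m,m')\,\partial^\alpha F(m',m)}{\alpha!\,w^{|\alpha|}},$$

where $\alpha$ is a multi-index and the derivatives act on the first argument. For a link $e=(i,j)$, let $F_{e,n}$ and $\Gamma_{e,n}$ be the values at $(m_{i,n},R_{ij}m_{j,n})$.

**Lemma 1.** *For all real $u_{e,n}$,*

$$\Big\langle\Big(\sum u_{e,n}F_{e,n}\Big)^2\Big\rangle\le\sum u_{e,n}^2\langle\Gamma_{e,n}\rangle.\tag{14}$$

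*Proof.* The monomials $e_\alpha(m)=w^{|\alpha|/2}m^\alpha/\sqrt{\alpha!}$ form an orthonormal basis of Bargmann space, and $e^{wm\cdot m'}=\sum e_\alpha(m)e_\alpha(m')$. To a matrix $U$ associate the function

$$k_U(m,m')=e^{-wm\cdot m'}\sum_{\alpha,\alpha'} e_\alpha(m)U_{\alpha\alpha'}e_{\alpha'}(m').$$

Consider orthogonal matrices which commute with rotations and equal the identity in degrees above some $N$. They form a compact group, and reversing a link transposes $U$.

On a crossing link, inserting $k_U$ replaces the first factor in (12) by $\sum e_\alpha U_{\alpha\alpha'}e_{\alpha'}$. The Schwarz inequality for the remaining positive form removes $U$. The removal argument, with $U\neq1$ as the defects, gives

$$\Big|\Big\langle\prod_{e,n}k_{U_{e,n}}\Big\rangle\Big|\le1.\tag{15}$$

Define $B$ by $k_B=F$. It is real and antisymmetric, and it commutes with rotations. Let $B_N$ be its truncation to degrees at most $N$. Put $U_{e,n}=\exp(su_{e,n}B_N)$ in (15). Equality holds at $s=0$, so the second derivative there is nonpositive:

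$$\sum_{(e,n)\ne(e',n')}u_{e,n}u_{e',n'}\big\langle (k_{B_N})_{e,n}(k_{B_N})_{e',n'}\big\rangle+\sum u_{e,n}^2\big\langle (k_{B_N^2})_{e,n}\big\rangle\le0.$$

By the growth assumption, $m'\mapsto e^{w\zeta\cdot m'}F(\zeta,m')$ is an entire function with values in Bargmann space. Its Taylor series converges in norm on compact sets, so we may let $N\to\infty$.

Finally, the Bargmann product obeys

$$\big(e^{w\zeta\cdot m}f,\,e^{w\zeta\cdot m'}g\big)=e^{wm\cdot m'}\sum_\alpha\frac{\partial^\alpha f(m')\,\partial^\alpha g(m)}{\alpha!\,w^{|\alpha|}},$$

as one checks on exponentials. Since $B^2=-B^{\sf T}B$, this gives $k_{B^2}=F^2-\Gamma$, and (14) follows. ∎

## IV. EFFECT OF THE BOSONS ON THE GAUGE FIELD

A phase can be defined only where $m$ does not vanish. We first show that small values of $m$ are strongly suppressed, and then use the phase to control the flux.

### A. Static estimates

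Fix a plaquette and call its lower left corner $0$. Let $\Lambda$ be the $\ell\times\ell$ box with the same lower left corner. Choose a gauge in which the horizontal links inside $\Lambda$ vanish. On the segment formed by the first $\ell_0$ sites of the bottom row, define

$$M_\pm=\frac1{\ell_0}\sum_{x=0}^{\ell_0-1}(\pm1)^xS_x,\qquad O=\tfrac12|M_+|^2-|M_-|^2.\tag{16}$$

The operator $O$ is gauge invariant when parallel transport is restored. Here $\ell_0$ is a large power of two, independent of $\beta$, which will be fixed below.

The Appendix shows that for each sufficiently large $\ell_0$ there is an $\epsilon_0>0$ such that, for large $L$,

$$H[0]+\epsilon_0\sum_{\rm segments}\left(O-\tfrac1{50}\right)\ge E_0,\tag{17}$$

where the segments tile the torus. We now transfer this to the fluctuating gauge field.

**Lemma 2.** *There is a function $Y(a)\ge1$, with $\langle Y^{w/\beta}\rangle\le2$, such that*

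$${\rm Tr}\,e^{-\beta(H+\epsilon O-u\cdot DS)}\le Y(a)\,Z[a]\,e^{\beta(2|u|^2-\epsilon/50)}\tag{18}$$

*for $0\le\epsilon\le\epsilon_0/2$ and all fields $u$ on the links of $\Lambda$.*

*Proof.* Put

$$Y_1=\frac{{\rm Tr}\,e^{-\beta[H+\epsilon_0(O-1/50)]}}{Z[a]},\qquad Y_2=\sup_u\frac{e^{-\beta|u|^2}\,{\rm Tr}\,e^{-\beta(H-u\cdot DS)}}{Z[a]}.$$

The logarithm of the trace is convex in $(\epsilon,u)$. Interpolating among $(\epsilon_0,0)$, $(0,2u)$ and $(0,0)$ gives (18) with $Y=Y_1+Y_2$.

To bound $\langle Y_1\rangle$, apply the chessboard estimate and then maximize the resulting trace over $a$. Horizontal cuts do not meet the segments. The removal argument applies, with rows of plaquettes carrying flux as the defects, so some maximizer has no flux. Its two Aharonov–Bohm phases change the Hamiltonian by $O(L)$ in norm. By (17), the trace is at most $2^{L^2}e^{-\beta E_0+C\beta L}$. With (6) this yields $\langle Y_1\rangle\le(C\beta)^{2\ell_0}$ for $L\ge\beta$.

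For $Y_2$, let $n\le4\ell^2$ be the number of components of $u$. The trace is convex in $u$, so it is at most its Gaussian average over $u'$ with weight proportional to $e^{-3\beta|u'-u|^2}$. Since $|u|^2+3|u'-u|^2\ge\frac34|u'|^2$,

$$Z[a]\,Y_2\le(3\beta/\pi)^{n/2}\int du'\,e^{-3\beta|u'|^2/4}\,{\rm Tr}\,e^{-\beta(H-u'\cdot DS)}.$$

The right side is a gauge-invariant insertion in $\Lambda$. The chessboard estimate, (13) and (6) give $\langle Y_2\rangle\le12^{n/2}(C\beta)^{2\ell^2}$.

Thus $\ln\langle Y\rangle\le C\ell^2\ln\beta$. Jensen's inequality and (9) complete the proof. ∎

### B. Suppression of zeros

Fix a window and omit its label. Call a real linear function $\psi(m)\in\mathbb R^2$ *admissible* for our plaquette if

$$|\psi-m_0|\le2\sum_{e\in\partial r}|D_em|\quad\text{for all }m.$$

Its coefficients may depend on $a$.

**Lemma 3.** *Let $\psi$ be admissible, and let $\psi'$ be admissible for any plaquette and window. For $0\le\lambda'\le\lambda\le\lambda_*$ and all complex $q$,*

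$$\left|\left\langle e^{-\lambda|\psi|^2-\lambda'|\psi'|^2+q\cdot m}\right\rangle_a\right|\le C\,Y(a)^{w/\beta}\,e^{-c\lambda+2\|q\|},\tag{19}$$

*where $\|q\|=|{\rm Re}\,q|_1+|{\rm Im}\,q|_1$.*

By Cauchy's formula in $q$, we may also insert a polynomial in $m$ with a bounded number of terms and bounded degree and coefficients.

*Proof.* We trade $|\psi|^2$ for the operator $O$ at the cost of Gaussian sources, and then bound the effect of the sources.

*(i) Commuting variables.* Let $\Pi$ project the vector at each site of $\Lambda$ on axis 1 in even columns and on axis 2 in odd columns. The operators $\Pi S_x$ all commute. Put $M=(2/\ell_0)\sum\Pi S_x$, summed over the segment. Its components are $M_+^1+M_-^1$ and $M_+^2-M_-^2$, so $|M|^2\ge O$.

Let $\bar M$ be the window average of $M$, and set $d=\bar M-\psi$. This is a linear combination, with bounded coefficients, of the $D_em$ on the segment and the plaquette. The parallelogram law gives

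$$e^{-\lambda|\psi|^2-\lambda'|\psi'|^2}=e^{-\lambda|\bar M|^2/2}\;\mathbb E\,e^{ip\cdot(\psi-d)+k\cdot d+ip'\cdot\psi'}.\tag{20}$$

Here $p,k,p'$ are independent centered Gaussian vectors with variances $\lambda,2\lambda,2\lambda'$ per component. Let $\tilde q$ be the total source, consisting of $q$ and the terms in (20).

In a basis which diagonalizes $\Pi S$, the Dyson series is a finite complex measure on piecewise constant paths $M(\tau)$, $0\le\tau\le w$. Set

$$\epsilon=\lambda/2w,\qquad\omega_n=\pi n/w,\qquad\phi_n=\sqrt{2/w}\,\cos\omega_n\tau .$$

Parseval's identity gives, path by path,

$$e^{-\lambda|\bar M|^2/2}=e^{-\epsilon\int|M|^2d\tau}\lim_{N\to\infty}\mathbb E\,e^{\int h\cdot M\,d\tau},\qquad h(\tau)=\sum_{n=1}^Nh_n\phi_n(\tau).\tag{21}$$

The $h_n$ are independent Gaussian vectors of variance $2\epsilon$ per component. The limit commutes with the path sum by dominated convergence. We must therefore bound the trace $W$, normalized by $Z[a]$, whose generator in this window is

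$$K(\tau)=H+\epsilon|M|^2-h(\tau)\cdot M-w^{-1}\tilde q\cdot S.\tag{22}$$

*(ii) Splitting the source.* Write $h\cdot M=(bh)\cdot S$, where $bh=(2/\ell_0)\Pi h$ on the segment and zero elsewhere. On vector fields in $\Lambda$, define

$$y_n=(D^{\sf T}D+\omega_n^2\Pi)^{-1}bh_n,\qquad\gamma_n=b^{\sf T}(D^{\sf T}D+\omega_n^2\Pi)^{-1}b .$$

Put $u=\sum\phi_nDy_n$ and $g=\sqrt{2/w}\sum\omega_n\sin(\omega_n\tau)\,\Pi y_n$. Then $g(0)=g(w)=0$, and

$$h\cdot M=u\cdot DS+\dot g\cdot S,\qquad\int_0^w(|u|^2+|g|^2)\,d\tau=\sum_nh_n\cdot\gamma_nh_n.\tag{23}$$

We claim that

$$\|\gamma_n\|\le C\min\left\{\ln(2+\omega_n^{-1}),\ \frac1{\ell_0\omega_n^2}\right\},\tag{24}$$

with $C$ independent of $\ell_0$. To see this, use the variational formula

$$h\cdot\gamma_nh=\sup_y\left[2(bh)\cdot y-|Dy|^2-\omega_n^2|\Pi y|^2\right].$$

The second bound follows on dropping $|Dy|^2$, since $\Pi b=b$. It implies the first when $\omega_n\ge1$.

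For $\omega_n<1$, note that the projections at horizontal neighbors add up to the identity. Hence $|y|^2\le C(|\Pi y|^2+|Dy|^2)$. Also $|D_ey|\ge\big||y_i|-|y_j|\big|$ and $|bh|_1\le2|h|$. So $\|\gamma_n\|$ is at most a constant times the largest diagonal element of the scalar Neumann resolvent $(-\Delta+\omega_n^2)^{-1}$ in $\Lambda$. That element is at most $C[(\ell\omega_n)^{-2}+\ln(2/\omega_n)]$, and $\ell\omega_n\ge c$. This proves (24).

Summing (24) gives $w^{-1}\sum_n\|\gamma_n\|\le C\ell_0^{-1/2}\ln\ell_0$, which is small for large $\ell_0$.

*(iii) Small $g$.* Suppose $|g_x(\tau)|\le\delta$ for all $x$ and $\tau$, where $\delta$ is a small constant. The operators $g(\tau)\cdot S$ commute with each other and with $M$. Conjugating by $e^{g\cdot S}$ therefore removes $\dot g\cdot S$ from (22) exactly, with no boundary term.

The term of first order in $g$ in the conjugate of a Hermitian operator is anti-Hermitian. So the Hermitian part of $H-u\cdot DS$ changes by at most $C(|g|^2+|u|^2)$. A real source on a site contributes at most twice its magnitude to the Hermitian part. An imaginary source contributes at most $3\delta$ times its magnitude. The source $k\cdot d$ is absorbed by adding to $u$ a field of norm at most $C|k|/w$.

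Equations (11), (18) and (23) now give

$$|W|\le Y^{w/\beta}\exp\Big[-\frac{\lambda}{100}+C_1\sum_nh_n\cdot\gamma_nh_n+\frac{C|k|^2}w+C\delta(|p|+|p'|)+2\|q\|\Big],\tag{25}$$

where $C_1$ is independent of $\ell_0$.

Since $\epsilon\max_n\|\gamma_n\|\to0$, the average over $h$ contributes at most $\exp(C\epsilon\sum\|\gamma_n\|)$. We fix $\ell_0$ so that this is below $e^{\lambda/400}$. We then fix $\delta$ so that the averages over $p$ and $p'$ contribute at most $Ce^{\lambda/400}$. The average over $k$ is bounded because $\lambda\ll w$. This part therefore obeys (19).

*(iv) Large $g$.* We have $|\omega_n\Pi y_n|^2\le h_n\cdot\gamma_nh_n$. With (24), this gives, uniformly in $N$,

$$\mathbb E|g_x(\tau)|^2\le C\epsilon,\qquad\mathbb E|g_x(\tau)-g_x(\tau')|^2\le C\epsilon|\tau-\tau'|.$$

By the Dudley and Borell inequalities [14], such a Gaussian process exceeds $\delta$ on a unit interval with probability at most $Ce^{-c\delta^2/\epsilon}$. The event excluded in (iii) thus has probability at most $C\ell^2w\,e^{-c\delta^2w/\lambda_*}$. By (9), this is smaller than any fixed power of $e^{-\lambda_*}$.

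We also need a crude second moment. Express $|W|^2$ using two copies of the system and average over $h$. As $N\to\infty$, this inserts

$$\exp\Big[\epsilon\int|M+M'|^2d\tau-\epsilon w|\bar M+\bar M'|^2\Big].$$

The first term is a perturbation of the Hamiltonian of norm $O(\epsilon)$. The second is an average over imaginary sources. By (11), $\limsup_N\mathbb E_h|W|^2\le\exp(C\lambda+2|{\rm Re}\,\tilde q|_1)$.

Apply the Schwarz inequality in $h$, and then average over $k$, which costs $Ce^{C\lambda}$. The excluded event contributes at most $e^{-\lambda_*+\|q\|}$. This completes the proof. ∎

### C. Screening of the flux

We now define a superfluid velocity by

$$F(m,m')=(m\times m')\int_0^{\lambda_*}d\lambda\int_0^1dx\;e^{-\lambda|(1-x)m+xm'|^2}.\tag{26}$$

It satisfies the assumptions of Lemma 1. When the straight line from $m$ to $m'$ stays away from the origin, $F$ is the angle between them up to an exponentially small error. The Gaussian cutoff is borrowed from the Mathai–Quillen form [15].

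To find the curl of $F$, identify $\mathbb R^2$ with $\mathbb C$ and the plaquette with the unit square. Choose the gauge $A=\Phi\,x\,dy$, put $\mathcal D=d+iA$, and interpolate the corner values by

$$\psi=(1-x)\left[(1-y)m_{00}+ym_{01}\right]+xe^{-i\Phi y}\left[(1-y)m_{10}+ye^{i\Phi}m_{11}\right].$$

Transport around the plaquette shows that $|e^{i\Phi}-1||m_i|\le\sum_{\partial r}|D_em|$ at each corner. It follows that $\psi(x,y)$ is admissible at every point.

Along each edge, the smooth one-form $(1-e^{-\lambda_*|\psi|^2})(d\arg\psi+A)$ integrates to $F_e$. Stokes' theorem gives the exact identity

$$\Phi_r=(\nabla\times F)_r+\mathcal E_r,\qquad\mathcal E_r=\iint dx\,dy\;e^{-\lambda_*|\psi|^2}\left[\Phi_r-2\lambda_*\,{\rm Im}\left(\overline{\mathcal D_x\psi}\,\mathcal D_y\psi\right)\right].\tag{27}$$

We next show that $|\langle\Gamma_{e,n}\rangle|\le C/w$. For $\zeta,\zeta'\in\mathbb C^2$ of norm at most $\rho$, consider

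$$\Psi(\zeta,\zeta')=\langle F(m+\zeta,m')F(m'+\zeta',m)\rangle .$$

Each factor is an integral of a Gaussian in an admissible function. The shift produces a source with $\|q\|\le C\lambda\rho$ and a numerical factor of modulus at most $e^{\lambda\rho^2}$. Applying Lemma 3 with the larger of the two values of $\lambda$, we find

$$|\Psi|\le C(1+\rho)^2\int_0^{\lambda_*}\lambda\,d\lambda\;e^{\lambda(-c+C\rho+C\rho^2)}.$$

This is bounded by a constant for small fixed $\rho$, and by $Ce^{C\lambda_*\rho^2}$ for all $\rho$. Cauchy's estimate at small fixed $\rho$ bounds the terms of $\langle\Gamma\rangle$ with $|\alpha|=1$ by $C/w$. Taking $\rho^2=\nu/\lambda_*$ bounds the terms with $|\alpha|=\nu\ge2$ by $(C\lambda_*/w)^\nu$. Their sum is at most $C/w$, by (9).

Now let $f$ be a real function on plaquettes, and define its rotated gradient $u$ by $u\cdot a=\sum_rf_r(\nabla\times a)_r$. Multiply (27) by $f_r$, sum over $r$, and average over the windows. This gives

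$$Q_0\equiv\sum_rf_r\Phi_r=X+\mathcal E,\qquad X=\frac w\beta\sum_{e,n}u_eF_{e,n}.$$

We use the identity $Q_0^2=X^2+\mathcal E(Q_0+X)$. Lemma 1 gives $\langle X^2\rangle\le C|u|^2/\beta$. Lemmas 2 and 3 bound the average of the last term by $C|f|_1^2\lambda_*^2e^{-c\lambda_*}$. Therefore

$$\boxed{\;\Big\langle\Big(\sum_rf_r\Phi_r\Big)^2\Big\rangle\le CT|\nabla f|^2+C|f|_1^2\,e^{-c\lambda_*}.\;}\tag{28}$$

The bare flux is spatially uncorrelated. Equation (28) shows that the bosons reduce its variance at wavevector $k$ to order $Tk^2$, out to distances $e^{c\lambda_*}$, whatever the value of $v$.

We need one more estimate. If $|\Phi_r|>\pi/2$, then $\psi=0$ is admissible, and (19) reads $1\le CY^{w/\beta}e^{-c\lambda_*}$. Hence

$${\rm Prob}\left(|\Phi_r|>\pi/2\right)\le Ce^{-c\lambda_*}.\tag{29}$$

## V. TRANSPORT AND OPTICAL CONDUCTIVITY

Every function of the gauge field is conserved. We will find one which has small fluctuations and a finite overlap with a slowly varying current. We then use Mazur's inequality together with locality, as in Ref. [16].

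Take $f_r=f_0(r/\xi)$, where $f_0$ is a fixed nonzero smooth function of compact support. Let $\xi=e^{c'\lambda_*}$ and $L\gg\xi$. We choose $c'$ small enough that the last term in (28) is $O(T)$. The rotated gradient satisfies

$$c\le|u|\le C,\qquad|\nabla\times u|\le C/\xi,\qquad|u-u(\cdot+d)|\le C|d|/\xi .$$

Let $\chi$ be a smooth periodic function equal to $\Phi$ for $|\Phi|\le\pi/2$, and put $Q=\sum f_r\chi(\Phi_r)$. By (28) and (29),

$$(Q,Q)=\beta\langle Q^2\rangle\le C.$$

Let $\partial_u$ be the derivative along $a\to a+su$. Since $\beta\langle J_u\rangle_a=\partial_u\ln Z[a]$, integration by parts over $a$ gives

$$(J_u,Q)=-\langle\partial_uQ\rangle-\langle Q\,\Xi_u\rangle=-\langle\chi'\rangle|u|^2-\langle Q\,\Xi_u\rangle.\tag{30}$$

By (29), $\langle\chi'\rangle\to1$ as $T\to0$. By (8), the last term is at most $C\sqrt{T/v}/\xi$, which tends to zero in the stated range of $v$. Thus $|(J_u,Q)|\ge|u|^2/2$.

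At least half of this overlap comes from either the horizontal or the vertical links. By lattice symmetry we may take it to be the horizontal ones. Let $u'$ be that part of $u$. Time evolution is unitary in the Kubo product and leaves $Q$ fixed. So for every $\eta>0$,

$$\eta\int_0^\infty ds\,e^{-\eta s}\,(J_{u'},J_{u'}(s))\ge\frac{|(J_{u'},Q)|^2}{(Q,Q)}\ge c.\tag{31}$$

It remains to pass from $J_{u'}$ to the uniform current. For horizontal links separated by $d$, define

$$\Delta(d,s)=(j_0,j_d)-(j_0,j_d(s)).$$

Its time derivative has modulus $|\langle[j_0,j_d(s)]\rangle|$. The Lieb–Robinson bound [17] states that $\|[j_0,j_d(s)]\|\le C\min(1,e^{C|s|-|d|})$, uniformly in $a$ and $L$. Consequently $\sum_d|d|^2|\Delta(d,s)|\le C(1+s)^5$.

Using $\sum_ru'_ru'_{r+d}=|u'|^2-\frac12|u'-u'(\cdot+d)|^2$, we obtain

$$(J_{u'},J_{u'})-(J_{u'},J_{u'}(s))=|u'|^2\sum_d\Delta(d,s)+O\!\left((1+s)^5/\xi^2\right).$$

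The sum rule gives $\sum_d\Delta(d,s)=\kappa-L^{-2}(J,J(s))$, and (8) gives $(J_{u'},J_{u'})\le\kappa|u'|^2$. Therefore

$$\frac{|u'|^2}{L^2}(J,J(s))\ge(J_{u'},J_{u'}(s))-\frac{C(1+s)^5}{\xi^2}.$$

Average this over $s$ as in (31), with $\eta=\xi^{-1/3}$. The error is $O(\xi^{-1/3})$, so

$$\int\frac{d\omega}\pi\,\frac{\eta^2}{\eta^2+\omega^2}\,\sigma(\omega)\ge c.\tag{32}$$

Frequencies with $|\omega|>A\eta$ contribute at most $\kappa/A^2$. Choosing a large constant $A$, we obtain (4). **This proves the theorem.**

We can now compare with the simulations. A Drude peak of width $2T$ places a fraction of about $\Omega/\pi T$ of its weight in $|\omega|\le\Omega$. This tends to zero, whereas (4) requires a fixed fraction. If the spectrum is a single Drude peak, its width must obey

$$\frac1{\tau_{\rm tr}}\le Ct\,e^{-c(t/T)^{1/7}}.$$

For any line shape, the conductivity averaged over $|\omega|\le\Omega$ is at least $\frac c2\,e^{c(t/T)^{1/7}}$. A broad background cannot restore a linear resistivity, since it only adds to the conductivity.

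## VI. MAGNETIC RESPONSE

The equilibrium response to an external vector potential $u$ is $\kappa|u|^2-(J_u,J_u)$. By (8), it vanishes for uniform $u$ and is at most of order $Tk^2/v$ at wavevector $k$. There is no Meissner effect, and at $v=\infty$ there is no diamagnetism at all. This agrees with Ref. [1].

There is no conflict with (4). The annealed response equals the average response at fixed $a$, minus $\beta\langle\,\langle J_u\rangle_a^2\,\rangle$. The subtracted term is the variance of the persistent currents. In equilibrium the internal field adjusts to an applied potential, and the two terms cancel at long wavelengths. In real time the internal field is frozen, and those same currents appear as low-frequency spectral weight.

Retracing world lines thus imply zero superfluid density, but they do not imply efficient scattering. At $v=\infty$ the distribution of $a$ is proportional to $Z[a]$. This is a quantum counterpart of the Nishimori distribution, under which classical spins are known to be able to order [9].

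## VII. CONCLUSION

For hard-core bosons at half filling, an annealed quasistatic gauge field does not produce a linear resistivity as $T\to0$. The bosons screen the flux, and a finite part of the optical weight collapses into a window narrower than any power of $T$. No value of the flux variance prevents this. In the conductivity there is therefore no critical variance of the kind contemplated in Ref. [1].

The proof needs reflection positivity, which restricts it to $U=\infty$ and density $1/2$. It does not cover the simulated parameters, $U=4t$ and densities $1/4$ and $1/6$. We have not estimated $\theta_0$, and the theorem leaves room for a linear resistivity at intermediate temperatures. It does not determine the line shape inside $|\omega|\le\Omega$. The exponent $1/7$ comes from (9) and is presumably not optimal, since the vortex picture [4,5] suggests activated behavior. The conservation of the flux is essential to Sec. V, so a gauge field with its own relaxation requires a separate treatment.

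## APPENDIX: ORDER IN STATES OF LOW ENERGY

We prove (17) by extending the argument of Kennedy, Lieb and Shastry [18] to arbitrary states of low energy density. Here $H=H[0]$.

If (17) fails, there are sequences $L\to\infty$ and $\epsilon_0\to0$ along which the left side has a ground state with energy below $E_0$. In these states $(\langle H\rangle-E_0)/L^2\to0$, while the mean of $O$ over the segments is below $1/50$. We pass to subsequences as needed.

Let $X=\sum_eu_e(S_i^\alpha-S_j^\alpha)$, with $u$ real and finitely supported. Take a family of translates $X_j$ of positive density, spaced so that no link touches two of their supports. Measure each one with the Kraus operators $(\cos sX_j\pm\sin sX_j)/\sqrt2$.

The zero-temperature form of (13) is $H-u\cdot DS+|u|^2/2\ge E_0$. For each string of outcomes, apply it to the state after measurement, using the field $\pm rsu$ around $X_j$ with the sign of its outcome. Then average over the outcomes.

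Per translate, the measurement raises the energy by $\frac12s^2\langle[X,[H,X]]\rangle+O(s^4)$. The field contributes $-rs\langle X\sin2sX\rangle+\frac12r^2s^2|u|^2$. Letting $L\to\infty$ and then $s\to0$, we find for every $r>0$

$$\langle X^2\rangle\le\tfrac14\left(r|u|^2+r^{-1}\langle[X,[H,X]]\rangle\right),\tag{A1}$$

where the brackets include the average over the family.

First take $X=M_-^\alpha$, dividing the segments into four spaced families. Both $|u|^2$ and the double commutator are $O(1/\ell_0)$. So the limiting mean of $|M_-|^2$ is at most $C/\ell_0$.

Next average the states over translations, lattice rotations and in-plane spin rotations, and take a limit. Let $e_1=e_2$ and $e_3$ be the nearest-neighbor correlations of the three Pauli matrices. The limit has minimal energy density. Comparison with a product state gives $e_1\ge1/2$. Comparison with the state rotated about axis 1 by $\pm\pi/2$ on the two sublattices gives $-e_3\le e_1$.

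Let $\mu$ be the spectral measure of $\langle S_0^1S_x^1\rangle$, and put $\gamma_k=(\cos k_1+\cos k_2)/2$. In Fourier space the double commutator has kernel $16(e_1-e_3\gamma_k)$, and the lattice Laplacian has kernel $4(1-\gamma_k)$. Apply (A1) to all finitely supported gradient fields $u$ and optimize $r$ at each $k$. Away from $k=0$ this gives

$$d\mu(k)\le\sqrt{\frac{e_1-e_3\gamma_k}{1-\gamma_k}}\;\frac{d^2k}{(2\pi)^2}.$$

The sum rule $e_1=\int\gamma_k\,d\mu$ then yields

$$\mu(\{0\})\ge e_1-I\sqrt{e_1},\qquad I=\int\frac{d^2k}{(2\pi)^2}\,(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}.\tag{A2}$$

The integral is $I\simeq0.6468<0.65$ [18,19]. With $e_1\ge1/2$, we obtain $\mu(\{0\})>0.04$.

The mean spin of any large square therefore has mean square at least $2\mu(\{0\})$. Up to a boundary error which vanishes with increasing size, this mean spin is an average of the $M_+$ over the segments inside the square. By convexity of the square, the limiting mean of $|M_+|^2$ is at least $0.08$.

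The limiting mean of $O$ is thus at least $0.04-C/\ell_0$. This exceeds $1/50$ for large $\ell_0$, which is a contradiction. Equation (17) follows.
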